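\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}
\title[The Loewner PDE without Runge hypotheses]{The Loewner PDE in complete hyperbolic domains of $\C^N$ without Runge hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Loewner PDE in an arbitrary complete hyperbolic domain of $\C^N$ has a univalent $\C^N$-valued solution as soon as one trajectory of the vector field has a cluster point in the domain. No condition on the field is needed if the domain is bounded and strongly pseudoconvex, or starlike in a single complex variable. With no condition on either the domain or the field, the equation can be solved by injective immersions into $\C^{N+1}$, and the product of the Loewner range with $\C$ is biholomorphic to a Runge domain.
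\end{abstract}

\maketitle

\section{Introduction}

Loewner's method \cite{Loewner} describes growing families of univalent mappings by a differential equation. It was carried over to several variables by J. Pfaltzgraff \cite{Pf}, and to complete hyperbolic manifolds in \cite{BCD,AB,ABHK}. Given a Herglotz vector field $G$ on a complete hyperbolic domain $D\subset\C^N$, the Loewner PDE reads
\begin{equation}\label{PDE}
\frac{\partial f_t}{\partial t}(z)=-df_t(z)G(z,t),\qquad z\in D,\ \text{a.a. } t\geq 0 .
\end{equation}
L. Arosio, F. Bracci, H. Hamada and G. Kohr \cite{ABHK} solved it by univalent mappings into an abstract $N$-dimensional manifold $R$, the Loewner range. The basic problem is whether there is always a univalent solution with values in $\C^N$. Throughout, $N\geq2$.

Arosio, Bracci and E. F. Wold \cite{ABW} used Anders\'en--Lempert theory to give a positive answer for starlike $D$. This was extended to spirallike domains by Hamada \cite{Hamada} and by S. Chatterjee and S. Gorai \cite{CG}. On general domains, Arosio \cite{Ar} treated fields with an attracting zero and constant linear part. The strongest result we know of is due to Gorai and G. Paul \cite[Theorem 1.10]{GP}: the answer is positive if $D$ is biholomorphic to a Runge domain in $\C^N$, or in a Stein domain of $\C^N$ with the density property. They verify this hypothesis when $D$ carries a semicomplete field with a globally asymptotically stable zero \cite[Theorem 1.6]{GP}, a condition which forces $D$ to be contractible.

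Our main result assumes no Runge embedding, no attracting point and no contractibility. The terminology is explained in Section \ref{chains}; cluster points of trajectories are taken as $t\to+\infty$.

\begin{theorem}\label{main}
Let $G$ be a Herglotz vector field of order $d\in[1,+\infty]$ on a complete hyperbolic domain $D\subset\C^N$. Assume one of the following.
\begin{itemize}
\item[(a)] Some trajectory of $G$ has a cluster point in $D$.
\item[(b)] $D$ carries a holomorphic vector field, unrelated to $G$, which has a zero and is semicomplete but not complete.
\item[(c)] $D$ is bounded, and some trajectory of $G$ has a cluster point $q\in\partial D$ such that $D$ has Lipschitz boundary near $q$ and no nonconstant holomorphic disc in $\partial D$ passes through $q$.
\end{itemize}
Then \eqref{PDE} has a univalent solution $(f_t\colon D\to\C^N)$ of order $d$. The domain $\Omega=\bigcup_{t\geq0}f_t(D)$ is Stein, and the solutions of \eqref{PDE} are exactly the families $(\Phi\circ f_t)$ with $\Phi$ holomorphic on $\Omega$. In cases {\rm(b)} and {\rm(c)} one can take $\Omega$ Runge. In case {\rm(a)} one can take $\Omega$ either Runge or contained in $D$.
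\end{theorem}

\begin{cor}\label{cor}
The Loewner PDE has a univalent solution with values in $\C^N$ in each of the following situations:
\begin{itemize}
\item[(1)] $D$ is any complete hyperbolic domain and $G(p,\cdot)=0$ for some $p\in D$;
\item[(2)] $D$ is complete hyperbolic, $(z_1,\dots,z_{N-1},sz_N)\in D$ whenever $z\in D$ and $0\leq s\leq1$, and $G$ is arbitrary;
\item[(3)] $D$ is a bounded complete hyperbolic domain with Lipschitz boundary containing no nonconstant holomorphic disc, and $G$ is arbitrary. This covers all bounded strongly pseudoconvex domains.
\end{itemize}
\end{cor}

One extra dimension in the target makes all additional hypotheses unnecessary.

\begin{theorem}\label{stable}
Let $G$ be any Herglotz vector field of order $d\in[1,+\infty]$ on any complete hyperbolic domain $D\subset\C^N$, with Loewner range $R$. Then $R\times\C$ is biholomorphic to a Runge and Stein domain in $\C^{N+1}$. Consequently \eqref{PDE} has a solution $(f_t\colon D\to\C^{N+1})$ of order $d$, consisting of injective immersions, such that every solution is a limit of families $(P\circ f_t)$ with $P$ polynomial, locally uniformly on $D\times\R^+$. In general this approximation property cannot be achieved with $\C^N$ in place of $\C^{N+1}$.
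\end{theorem}

We do not settle the basic problem in full. What remains open concerns fields all of whose trajectories leave every compact subset of $D$, on domains which are unbounded, or whose boundary is not Lipschitz or contains discs.

Both theorems follow from a criterion for the existence of Runge embeddings (Theorem \ref{compress}). It says that a pseudoconvex domain which can be compressed within itself onto a submanifold of positive codimension is biholomorphic to a Runge domain. Contraction along the fibres of a normal bundle was used by F. Forstneri\v c and Wold \cite{FW}, and general compressing isotopies are used in \cite{GP}. In both papers polynomial convexity is available at the outset. The new point here is to create it, along a whole isotopy, by a small perturbation (Proposition \ref{generic}). We deduce this from a theorem of Forstneri\v c and T. Ritter \cite{FRi}. As a by-product, Section \ref{tubes} removes the convexity hypothesis from the existence theorem for Runge tubes in $\C^n$ of \cite{FW}.

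\section{Background on Loewner theory}\label{chains}

Let $D\subset\C^N$ be a complete hyperbolic domain; it is then taut and Stein. A holomorphic vector field on $D$ is {\sl semicomplete} if its flow exists for all positive times, and {\sl complete} if it exists for all real times.

\begin{definition}
A {\sl Herglotz vector field of order $d$} is a map $G\colon D\times\R^+\to\C^N$, holomorphic in $z$ and measurable in $t$, such that $G(\cdot,t)$ is semicomplete for almost every $t$, and $\sup_{z\in K}\|G(z,\cdot)\|\in L^d_{\rm loc}(\R^+)$ for each compact $K\subset D$.

A {\sl solution} of \eqref{PDE} is a family of holomorphic maps $f_t\colon D\to\C^m$, continuous in $t\geq 0$, such that for each $z$ the map $t\mapsto f_t(z)$ is locally absolutely continuous and satisfies \eqref{PDE}. It has {\sl order $d$} if for each compact $K\subset D$ there is $c\in L^d_{\rm loc}(\R^+)$ with $\|f_t-f_s\|_K\leq\int_s^tc$ for $s\leq t$.
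\end{definition}

By \cite{BCD,AB}, the flow of $G$ from time $s$ to time $t\geq s$ is a univalent map $\varphi_{s,t}\colon D\to D$, depending continuously on $t$. The {\sl trajectories} of $G$ are the curves $t\mapsto\varphi_{s,t}(z)$.

\begin{theorem}[\cite{ABHK}; see {\cite[Section 2]{ABW}}]\label{range}
There are a complex manifold $R$ of dimension $N$ and univalent maps $e_t\colon D\to R$, continuous in $t$, such that $e_s=e_t\circ\varphi_{s,t}$ for $s\leq t$ and the domains $R_t:=e_t(D)$ exhaust $R$. The solutions of \eqref{PDE} with values in $\C^m$ are exactly the families $(\Phi\circ e_t)$ with $\Phi\colon R\to\C^m$ holomorphic, and all of them have order $d$.
\end{theorem}

The references treat $m=N$, which gives every $m$ because \eqref{PDE} acts on each component separately. The manifold $R$ is the {\sl Loewner range}. The next statement is \cite[Proposition 5.1]{ABW} after an affine change of time; it rests on the work of Docquier and Grauert \cite{DG}.

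\begin{prop}\label{rungepair}
For $s\leq t$ the domain $\varphi_{s,t}(D)$ is Runge in $D$, that is, $\OO(D)$ is dense in $\OO(\varphi_{s,t}(D))$.
\end{prop}

It follows that $R$ is Stein and that each $R_t$ is Runge in $R$. Recall also that if $U$ is a Stein and Runge domain in a Stein manifold $X$, then a compact subset of $U$ is $\OO(U)$-convex if and only if it is $\OO(X)$-convex. In particular $\varphi_{s,t}$ maps $\OO(D)$-convex compact sets to $\OO(D)$-convex compact sets.

\section{The union problem for Runge charts}

This section puts known arguments from Anders\'en--Lempert theory in the form we need. Here $X$ is a connected complex manifold of dimension $n\geq2$. We write $\hull_XK$ for the $\OO(X)$-hull of a compact set, and $\hull K$ for the polynomial hull. An {\sl isotopy} is a family of univalent maps on a fixed open set, depending continuously on a parameter in a compact interval. We use three standard facts.
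\begin{itemize}
\item[(F1)] In a Stein manifold, a holomorphically convex compact set has a basis of holomorphically convex compact neighbourhoods. Hence an open set containing the hull of $K$ contains the hull of every compact subset of a small neighbourhood of $K$.
\item[(F2)] Let $A\subset U'\Subset U\subset X$, with $A$ compact and $U',U$ open, and let $F\colon U\to\C^n$ be univalent. Every holomorphic $F'$ close enough to $F$ on $U$ is univalent on $U'$ and satisfies $F'(U')\supset F(A)$, and its inverse is close to $F^{-1}$ on $F(A)$. By compactness, the closeness required is uniform as $F$ runs through an isotopy.
\item[(F3)] (Hurwitz) A locally uniform limit $X\to\C^n$ of univalent maps, defined on open sets exhausting $X$, is either univalent or has identically vanishing Jacobian.
\end{itemize}

\begin{definition}
A {\sl Runge chart} on a compact set $K\subset X$ is a univalent map $F$ from a neighbourhood of $K$ to $\C^n$ such that $F(K)$ is polynomially convex. For univalent maps $F,F'$ from neighbourhoods of $K$ to $\C^n$, we write $F\sim_KF'$ if there are $\alpha_j\in\Aut\C^n$ with $\alpha_j\circ F\to F'$ uniformly on a neighbourhood of $K$.
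\end{definition}

The relation $\sim_K$ is an equivalence relation; symmetry follows from (F2).

\begin{lemma}\label{local}
Let $U\subset X$ be open, $F\colon U\to\C^n$ univalent, and $K\subset U$ compact with $\hull F(K)\subset F(U)$. Then $\hull F(K)\subset F(U\cap\hull_XK)$. In particular, a Runge chart on a compact set $L$ is a Runge chart on each $\OO(X)$-convex compact subset of $L$.
\end{lemma}

\begin{proof}
Let $h\in\OO(X)$. By the Oka--Weil theorem, $h\circ F^{-1}$ is a uniform limit of polynomials on $\hull F(K)$. Thus $|h(F^{-1}(z))|\leq\|h\|_K$ for $z\in\hull F(K)$.
\end{proof}

\begin{theorem}[Anders\'en--Lempert \cite{AL}, Forstneri\v c--Rosay {\cite[Theorem 1.1]{FRo}}]\label{ALthm}
Let $\Omega\subset\C^n$ be open, $n\geq2$, and let $(\gamma_s\colon\Omega\to\C^n)_{s\in[0,1]}$ be a smooth isotopy with $\gamma_0=\id$, such that each $\gamma_s(\Omega)$ is pseudoconvex and Runge. Then $\gamma_1$ is a locally uniform limit on $\Omega$ of automorphisms of $\C^n$.
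\end{theorem}

\begin{lemma}\label{isotopy}
{\rm(i)} Let $F\colon U\to\C^n$ be a Runge chart on $K$. Then $F'\sim_KF$ for every holomorphic map $F'$ sufficiently close to $F$ on $U$.

{\rm(ii)} If an isotopy $(F_t)_{t\in[0,1]}$ consists of Runge charts on $K$, then $F_0\sim_KF_1$.
\end{lemma}

\begin{proof}
(i) We may assume that $U\subset\C^n$, $F=\id$, and $K$ is polynomially convex. There is a smooth strictly plurisubharmonic exhaustion function $\sigma$ on $\C^n$ with $K\subset\Omega:=\{\sigma<0\}\Subset U$ \cite[Theorem 2.6.11]{Ho}. Let $\chi\in C_c^\infty(U)$ equal $1$ on $\Omega$, and put $\gamma_s=\id+s\chi\cdot(F'-\id)$ for $s\in[0,1]$. By the Cauchy estimates the maps $\gamma_s$ are $C^2$-close to the identity, and they equal it off a fixed compact set. So they are diffeomorphisms of $\C^n$, and the functions $\sigma\circ\gamma_s^{-1}$ are strictly plurisubharmonic exhaustions. Hence $\gamma_s(\Omega)=\{\sigma\circ\gamma_s^{-1}<0\}$ is pseudoconvex and Runge, and Theorem \ref{ALthm} applies to $\gamma_s|_\Omega$.

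(ii) By (i), applied on a relatively compact neighbourhood of $K$, the class of $F_t$ is locally constant in $t$.
\end{proof}

The following is a variant of \cite[Theorem 3.4]{ABW}.

\begin{prop}\label{union}
Let $X$ be exhausted by $\OO(X)$-convex compact sets $K_j\subset K_{j+1}^\circ$, $j\geq1$. Suppose that there are Runge charts $F_j$ on $K_j$ with $F_{j+1}\sim_{K_j}F_j$ for all $j$. Then $X$ is biholomorphic to a Runge and Stein domain in $\C^n$.
\end{prop}

\begin{proof}
We may assume $K_1^\circ\neq\emptyset$. Starting from $H_1=F_1$, choose inductively $H_{j+1}=\alpha_{j+1}\circ F_{j+1}$, with $\alpha_{j+1}\in\Aut\C^n$, so that $\|H_{j+1}-H_j\|_{K_j}<\epsilon2^{-j}$. The limit $H\colon X\to\C^n$ is $\epsilon$-close to $F_1$ on $K_1$. For small $\epsilon$ its Jacobian is not identically zero, so $H$ is univalent by (F3).

Let $S\subset H(X)$ be compact, and fix $j$ with $S\subset H(K_j^\circ)$. For large $i$ we have $S\subset H_i(K_j)\subset H(X)$ by (F2), and $H_i(K_j)$ is polynomially convex by Lemma \ref{local}. Thus $H(X)$ contains the polynomial hull of each of its compact subsets, and is therefore Stein and Runge.
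\end{proof}

For $k=0$ the next proposition is contained in \cite[Theorem 1.10]{GP}.

\begin{prop}\label{transfer}
Let $D$ and $R$ be as in Section \ref{chains}, and let $k\geq0$. If $D\times\C^k$ is biholomorphic to a Runge domain in $\C^{N+k}$, then so is $R\times\C^k$.
\end{prop}

\begin{proof}
Let $\theta$ map $D\times\C^k$ biholomorphically onto a Runge domain. Then $\theta_t=\theta\circ(e_t^{-1}\times\id)$ maps $R_t\times\C^k$ onto the same domain. Exhaust $R\times\C^k$ by holomorphically convex compact sets $K_j\subset K_{j+1}^\circ$, and choose increasing times $t_j$ with $K_j\subset R_{t_j}\times\C^k$. For $t\geq t_j$ the set $K_j$ is $\OO(R_t\times\C^k)$-convex, so $\theta_t$ is a Runge chart on $K_j$. It depends continuously on $t$, since $e_t^{-1}=\varphi_{t_j,t}\circ e_{t_j}^{-1}$ on $R_{t_j}$. By Lemma \ref{isotopy}(ii), Proposition \ref{union} applies with $F_j=\theta_{t_j}$.
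\end{proof}

\section{Polynomial hulls in positive codimension}

We need the following special case of \cite[Theorem 15]{FRi}.

\begin{theorem}[Forstneri\v c--Ritter]\label{ritter}
Let $Y$ be a Stein manifold with $1\leq\dim Y<m$, let $K\subset Y$ be compact and $\OO(Y)$-convex, and let $B\subset\C^m$ be a closed ball. Every holomorphic map from a neighbourhood of $K$ to $\C^m\setminus B$ is a uniform limit on $K$ of proper holomorphic maps $Y\to\C^m$ whose images miss $B$.
\end{theorem}

It allows us to remove a hull one ball at a time.

\begin{lemma}\label{smallhull}
Let $Y$, $K$ and $m$ be as in Theorem \ref{ritter}, let $H\colon Y\to\C^m$ be holomorphic, and let $\eta>0$. There is a holomorphic map $H'\colon Y\to\C^m$ such that $\|H'-H\|_K<\eta$ and $\hull H'(K)$ lies in the open $\eta$-neighbourhood $V$ of $H(K)$.
\end{lemma}

\begin{proof}
Take a closed ball $B\supset V$. Cover the compact set $B\setminus V$ by closed balls $B_1,\dots,B_p$ of radius $\eta/2$ with centres in $B\setminus V$. We construct holomorphic maps $H_0=H,H_1,\dots,H_p$ from $Y$ to $\C^m$ such that
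\[
\|H_i-H\|_K<\eta/2,\qquad \hull H_i(K)\cap(B_1\cup\dots\cup B_i)=\emptyset .
\]
Suppose $H_{i-1}$ is given. The first condition implies that $H_{i-1}(K)$ misses $B_i$. Theorem \ref{ritter} provides a proper holomorphic map $H_i\colon Y\to\C^m$ which omits $B_i$ and is as close to $H_{i-1}$ on $K$ as we wish. If it is close enough, then $\|H_i-H\|_K<\eta/2$, and by (F1) $\hull H_i(K)$ misses $B_1,\dots,B_{i-1}$. By Remmert's theorem $H_i(Y)$ is a closed analytic subset of $\C^m$, hence a common zero set of entire functions. It therefore contains $\hull H_i(K)$, so this hull misses $B_i$ as well.

Finally $\hull H_p(K)$ lies in $B$ and misses $B\setminus V$. We take $H'=H_p$.
\end{proof}

For the rest of the section, $\pi\colon E\to M$ is a holomorphic vector bundle of positive rank over a connected Stein manifold, and $n=\dim E\geq2$. The total space $E$ is Stein. We identify $M$ with the zero section, and denote by $\lambda_s$ the fibrewise multiplication by $s$. A compact subset of $M$ is $\OO(M)$-convex if and only if it is $\OO(E)$-convex.

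\begin{prop}\label{generic}
Let $C\subset M$ be compact and $\OO(M)$-convex, and let $(F_t\colon W\to\C^n)_{t\in[0,1]}$ be any isotopy on an open set $W\subset E$ containing $C$. There is an open set $W'$ with $C\subset W'\subset W$ such that, for every $\delta>0$, some isotopy $(\tilde F_t\colon W'\to\C^n)$ consists of Runge charts on $C$ and satisfies $\|\tilde F_t-F_t\|_{W'}<\delta$ for all $t$.
\end{prop}

\begin{proof}
Choose an $\OO(M)$-convex compact set $C'\subset M\cap W$ whose interior $M'$ in $M$ contains $C$. Set $W''=W\cap\pi^{-1}(M')$. Fix an open set $W'$ with $C\subset W'\Subset W''$, and an $\OO(E)$-convex compact neighbourhood $A\subset W'$ of $C$ in $E$. Let $u_t=F_t|_{M\cap W}$.

\smallskip
\noindent{\it Step 1. For every $\epsilon>0$ there is a continuous family of holomorphic maps $v_t\colon M'\to\C^n$, $t\in[0,1]$, such that $\|v_t-u_t\|<\epsilon$ on $M'$ and $\hull v_t(C)$ lies in the $\epsilon$-neighbourhood of $F_t(C')$.}

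Approximate $u_t$ by a Bernstein polynomial in $t$, and then approximate its coefficients by the Oka--Weil theorem. This gives a holomorphic map $u\colon M\times\C\to\C^n$ with $\|u(x,t)-u_t(x)\|<\epsilon/3$ on $C'\times[0,1]$. Let $Q=\{\zeta\in\C:|\zeta|\leq3\}$, and choose $0<\eta<\min(1,\epsilon/3)$ such that
\[
\|u(x,\zeta)-u(x,\zeta')\|<\epsilon/3\quad\text{for } x\in C',\ \zeta,\zeta'\in Q,\ |\zeta-\zeta'|\leq\eta .
\]
Since $\dim(M\times\C)<n+1$, Lemma \ref{smallhull} applies to $K=C'\times Q$ and
\[
H\colon M\times\C\to\C^n\times\C,\qquad H(x,\zeta)=(u(x,\zeta),\zeta).
\]
Let $H'=(u',\tau)$ be the resulting map. For $x\in C'$ and $t\in[0,1]$, Rouch\'e's theorem shows that $\tau(x,\cdot)-t$ has exactly one zero $\zeta(x,t)$ in $Q$, and that it is simple. We have $|\zeta(x,t)-t|<\eta$. By the implicit function theorem $\zeta(x,t)$ is continuous, and holomorphic in $x\in M'$. Put $v_t(x)=u'(x,\zeta(x,t))$. Then $\|v_t-u_t\|<\eta+2\epsilon/3<\epsilon$.

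Let $z\in\hull v_t(C)$. Since $v_t(C)\times\{t\}\subset H'(K)$, the point $(z,t)$ belongs to $\hull H'(K)$. So it lies within $\eta$ of $(u(x,\zeta),\zeta)$ for some $(x,\zeta)\in K$. Then $|\zeta-t|<\eta$, whence $\|z-u_t(x)\|<\epsilon$. This completes Step 1.

\smallskip
\noindent{\it Step 2. Exact convexity.} Define on $W''$
\[
\tilde F_t=F_t+(v_t-u_t)\circ\pi .
\]
This map is $\epsilon$-close to $F_t$, and equals $v_t$ on $C$. The sets $C',W'',W',A$ do not depend on $\epsilon$. Hence by (F2) we may take $\epsilon<\delta$ so small that, for all $t$,
\begin{itemize}
\item[(1)] the $\epsilon$-neighbourhood of $F_t(C')$ lies in $F_t(W)$, and that of $F_t(C)$ lies in $F_t(A)$;
\item[(2)] $\tilde F_t$ is univalent on $W'$ and $\tilde F_t(W')\supset F_t(A)$.
\end{itemize}
By (1) and Step 1, the set $C_t=F_t^{-1}(v_t(C))$ is a compact subset of $A$, and $\hull F_t(C_t)\subset F_t(W)$. Lemma \ref{local} for $F_t$ and $C_t$, followed by (2), gives
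\[
\hull\tilde F_t(C)=\hull F_t(C_t)\subset F_t(A)\subset\tilde F_t(W').
\]
Now Lemma \ref{local} applies to $\tilde F_t|_{W'}$ and $C$. As $C$ is $\OO(E)$-convex, it shows that $\tilde F_t(C)$ is polynomially convex.
\end{proof}

A {\sl tube} is an $\OO(E)$-convex compact set $L\subset E$ with $\lambda_s(L)\subset L$ for $0\leq s\leq1$. Its {\sl base} $L\cap M=\pi(L)$ is $\OO(M)$-convex. Given an $\OO(M)$-convex compact set $C$, Cartan's Theorem A provides holomorphic sections $\ell_1,\dots,\ell_p$ of $E^*$ which span $E^*$ over $C$. For each $r>0$,
\begin{equation}\label{Lr}
L(C,r)=\{v\in\pi^{-1}(C):|\ell_i(v)|\leq r,\ 1\leq i\leq p\}
\end{equation}
is then a tube with base $C$. These tubes shrink to $C$ as $r\to0$.

On tubes, Lemma \ref{isotopy}(ii) holds with no convexity assumption at intermediate times.

\begin{prop}\label{unique}
Let $F_0,F_1$ be Runge charts on a tube $L$ with base $C$. If they are isotopic on a neighbourhood of $C$ in $E$, then $F_0\sim_LF_1$.
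\end{prop}

\begin{proof}
By Lemma \ref{local} both maps are Runge charts on $C$. Apply Proposition \ref{generic} to an isotopy joining them. For small $\delta$, Lemma \ref{isotopy} gives
\[
F_0\sim_C\tilde F_0\sim_C\tilde F_1\sim_CF_1 .
\]
Every neighbourhood of $C$ contains $\lambda_r(L)$ for small $r>0$. So $F_0\circ\lambda_r\sim_LF_1\circ\lambda_r$ for some $r\in(0,1)$. For $r\leq s\leq1$ the map $\lambda_s$ is an automorphism of $E$, so $\lambda_s(L)$ is an $\OO(E)$-convex subset of $L$. Thus $(F_i\circ\lambda_s)_{s\in[r,1]}$ is an isotopy of Runge charts on $L$, and $F_i\sim_LF_i\circ\lambda_r$ for $i=0,1$.
\end{proof}

\section{Compressible domains}

\begin{definition}
Let $X\subset\C^n$ be a pseudoconvex domain, and let $K\subset X$ be compact and $\OO(X)$-convex. An isotopy $(g_s)_{s\in[0,1]}$ of maps from a neighbourhood of $K$ into $X$ is {\sl admissible for $K$} if $g_0=\id$ and every $g_s(K)$ is $\OO(X)$-convex.

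We call $X$ {\sl compressible} if it has a closed connected complex submanifold $M$, with $0\leq\dim M<n$, enjoying the following property. For each $\OO(X)$-convex compact set $K$ there is a compact set $S\subset M$ such that every neighbourhood of $S$ in $X$ contains $g_1(K)$ for some isotopy $(g_s)$ admissible for $K$.
\end{definition}

\begin{theorem}\label{compress}
Every compressible pseudoconvex domain $X\subset\C^n$, $n\geq2$, is biholomorphic to a Runge domain in $\C^n$.
\end{theorem}

\begin{proof}
Let $E$ be the normal bundle of the Stein manifold $M$ in $X$. By the Docquier--Grauert tubular neighbourhood theorem (\cite{DG}, \cite[Theorem 3.3.3]{Fbook}) we may identify a neighbourhood $T$ of $M$ in $X$ with a neighbourhood of the zero section in $E$. Let $\iota\colon X\to\C^n$ be the inclusion.

\smallskip
\noindent{\it Step 1. Every compact set $S\subset M$ lies in the interior of a tube $L\subset T$ which is $\OO(X)$-convex and carries a Runge chart $\Gamma$ isotopic to $\iota$ near $L$.}

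Let $C$ be an $\OO(M)$-convex compact neighbourhood of $S$ in $M$. Since $M$ is a closed submanifold of the Stein manifold $X$, the set $C$ is $\OO(X)$-convex. Apply Proposition \ref{generic} to the constant isotopy $\iota|_T$, and fix an open set $W_0$ with $C\subset W_0\Subset W'$. Taking $\delta$ small, we get a Runge chart $\Gamma\colon W'\to\C^n$ on $C$ such that $(1-s)\iota+s\Gamma$ is univalent on $W_0$ for all $s\in[0,1]$. By (F1), for small $r$ the tube $L=L(C,r)$ satisfies
\[
L\subset W_0,\qquad \hull\Gamma(L)\subset\Gamma(W_0),\qquad \hull_XL\subset T .
\]
Lemma \ref{local}, applied in $E$, shows that $\Gamma$ is a Runge chart on $L$. Moreover each $h\in\OO(E)$ is holomorphic near $\hull_XL$, so it is a uniform limit there of functions in $\OO(X)$. Hence $|h|\leq\|h\|_L$ on $\hull_XL$, which gives $\hull_XL\subset\hull_EL=L$.

\smallskip
\noindent{\it Step 2. Construction of the charts.} Suppose that an $\OO(X)$-convex compact set $K_j$ has been chosen, with $K_1$ arbitrary. Let $S_j\subset M$ be associated with $K_j$ by compressibility, and let $L_j,\Gamma_j$ be associated with $S_j$ by Step 1. Take an isotopy $(g^j_s)$, admissible for $K_j$, with $g^j_1(K_j)\subset L_j^\circ$, and put
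\[
F_j=\Gamma_j\circ g_1^j .
\]
By Lemma \ref{local}, $F_j$ is a Runge chart on $K_j$. By construction it is isotopic to $\iota$ near $K_j$. Next choose an $\OO(X)$-convex compact set $K_{j+1}$ whose interior contains $L_j$ and $\bigcup_{s}g^j_s(K_j)$. We take these sets large enough to exhaust $X$.

\smallskip
\noindent{\it Step 3. Compatibility.} By Lemma \ref{local}, $F_{j+1}$ is a Runge chart on each set $g_s^j(K_j)$. So Lemma \ref{isotopy}(ii) gives $F_{j+1}\sim_{K_j}F_{j+1}\circ g_1^j$. The map $F_{j+1}$ is also a Runge chart on $L_j$, and both $F_{j+1}$ and $\Gamma_j$ are isotopic to $\iota$ near $L_j$. Hence $F_{j+1}\sim_{L_j}\Gamma_j$ by Proposition \ref{unique}. Altogether,
\[
F_{j+1}\sim_{K_j}F_{j+1}\circ g_1^j\sim_{K_j}\Gamma_j\circ g_1^j=F_j ,
\]
and Proposition \ref{union} finishes the proof.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{stable}}

We use two results on a holomorphic self-map $h$ of a taut domain $D$ with a fixed point $q$. First, if $|\det dh(q)|=1$, then $h$ is an automorphism (the Cartan--Carath\'eodory theorem, \cite[Theorem 2.1.21]{Abate}). Second, a subsequence of the iterates of $h$ converges to a holomorphic retraction of $D$ onto a closed connected complex submanifold \cite[Theorem 2.1.29]{Abate}.

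\begin{prop}\label{dichotomy}
Let $G$ be a Herglotz vector field on a complete hyperbolic domain $D$. Suppose that $\varphi_{s,t_k}(z)\to q\in D$ for some $s,z$ and some $t_k\nearrow+\infty$. Then either a subsequence of $(e_{t_k}^{-1})$ converges to a univalent map $R\to D$, or $D$ is compressible.
\end{prop}

\begin{proof}
Put $x=e_s(z)$ and $p_k=e_{t_k}^{-1}(x)=\varphi_{s,t_k}(z)$. Since $p_k\to q$ and $D$ is taut, a diagonal argument lets us assume that $e_{t_k}^{-1}$ converges locally uniformly to a holomorphic map $\psi\colon R\to D$, with $\psi(x)=q$. Suppose that $\psi$ is not univalent. By (F3) its Jacobian vanishes identically.

Let $\mathcal S$ be the set of finite compositions of maps $\varphi_{a,b}$, $0\leq a\leq b$. Its closure $\overline{\mathcal S}$ in the space of holomorphic self-maps of $D$ is closed under composition. It contains
\[
h_k:=\psi\circ e_{t_k}=\lim_{l\to\infty}\varphi_{t_k,t_l},
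\]
and $h_k(p_k)=q$. By tautness a subsequence of $(h_k)$ converges to some $h\in\overline{\mathcal S}$. This map fixes $q$, and its Jacobian vanishes identically. A subsequence of its iterates therefore converges to a retraction $\rho\in\overline{\mathcal S}$ onto a closed connected submanifold $M$. The Jacobian of $\rho$ vanishes too, so $\dim M<N$.

Let $K\subset D$ be compact and $\OO(D)$-convex, and put $S=\rho(K)$. Every neighbourhood of $S$ contains $g(K)$ for some $g=\varphi_{a_1,b_1}\circ\dots\circ\varphi_{a_p,b_p}\in\mathcal S$. Replacing each $b_i$ by $a_i+\sigma(b_i-a_i)$, $0\leq\sigma\leq1$, we obtain an isotopy from $\id$ to $g$ inside $\mathcal S$. It is admissible for $K$ by Proposition \ref{rungepair}. Thus $D$ is compressible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Psi\colon R\to\C^N$ is univalent, then $f_t=\Psi\circ e_t$ is a univalent solution of order $d$ with $\Omega=\Psi(R)$ Stein, and Theorem \ref{range} describes all other solutions. If $D$ is compressible, Theorem \ref{compress} and Proposition \ref{transfer} provide such a $\Psi$ with Runge image. Case (a) now follows from Proposition \ref{dichotomy}. It remains to show that $D$ is compressible in the other two cases.

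(b) Let $V$ be the given field, with $V(p)=0$ and flow $(\phi_t)_{t\geq0}$. It is an autonomous Herglotz vector field, and we apply Proposition \ref{dichotomy} to its constant trajectory at $p$. In the first alternative, some sequence $\phi_{t_k}$ with $t_k\to+\infty$ converges to a univalent map. Since
\[
|\det d\phi_t(p)|=\exp\big(t\operatorname{Re}\operatorname{tr}dV(p)\big),
\]
this forces $|\det d\phi_t(p)|=1$ for all $t$. Then every $\phi_t$ is an automorphism and $V$ is complete, contrary to the hypothesis. Hence $D$ is compressible.

(c) Let $\varphi_{s,t_k}(z)\to q$. By Montel's theorem we may assume that $\varphi_{s,t_k}$ converges to a holomorphic map $h\colon D\to\overline D$. These maps do not increase the Kobayashi distance, which is complete, and $h(z)=q\in\partial D$. Therefore $h(D)\subset\partial D$. By hypothesis $h$ is constant on each small affine disc centred at $z$, so $h\equiv q$.

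Near $q$ the domain $D$ is the region above a Lipschitz graph. Hence there is a convex open neighbourhood $U$ of $q$ (a thin cylinder) such that $D\cap U$ is starlike with respect to some point $a$. The domain $D\cap U$ is pseudoconvex, and it is Runge by \cite{ElK}.

Let $K\subset D$ be compact and $\OO(D)$-convex, and fix $k$ with $K':=\varphi_{s,t_k}(K)\subset D\cap U$. The set $K'$ is $\OO(D)$-convex, hence $\OO(D\cap U)$-convex, hence polynomially convex. So the sets $a+r(K'-a)\subset D\cap U$, $0<r\leq1$, are polynomially convex, and in particular $\OO(D)$-convex. Follow the isotopy $(\varphi_{s,t})_{s\leq t\leq t_k}$ by these homotheties. The result is an admissible isotopy taking $K$ into any prescribed neighbourhood of $a$. Thus $D$ is compressible, with $M=\{a\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1) the trajectory of $p$ is constant, so (a) holds. In (2) the field $-z_N\,\partial/\partial z_N$ is semicomplete and has zeros in $D$. If it were complete, $D$ would contain a complex line through each zero, so (b) holds. In (3) each trajectory has a cluster point in $\overline D$, so (a) or (c) holds. Bounded strongly pseudoconvex domains have no discs in the boundary, and they are complete hyperbolic by \cite{Graham}.
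\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
The automorphisms $(z,w)\mapsto(z,rw)$, $0<r\leq1$, show that $D\times\C$ is compressible, with $M=D\times\{0\}$. By Theorem \ref{compress} and Proposition \ref{transfer}, there is a biholomorphism $\Psi$ from $R\times\C$ onto a Runge and Stein domain in $\C^{N+1}$. The maps $f_t(z)=\Psi(e_t(z),0)$ are injective immersions, and they form a solution of order $d$.

Any solution has the form $(\Phi\circ e_t)$. Viewed as a map on $R\times\C$, the map $\Phi$ is a locally uniform limit of maps $P_j\circ\Psi$ with $P_j$ polynomial. Hence $P_j\circ f_t\to\Phi\circ e_t$ locally uniformly on $D\times\R^+$.

For the last assertion, let $D$ be the product of $N$ punctured unit discs, and let $G$ be arbitrary. Suppose that a solution $(f_t\colon D\to\C^N)$ has the approximation property. Since $R_0$ is Runge in $R$, the polynomials in $f_0$ are dense in $\OO(D)$. Let $Z=\{|z_1|=\dots=|z_N|=1/2\}$. Holomorphic $N$-forms on $\C^N$ are exact, so
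\[
\int_Za_0\,da_1\wedge\dots\wedge da_N=0
\]
whenever the $a_i$ are polynomials in $f_0$. By density this holds for all $a_i\in\OO(D)$. It fails for $a_0=(z_1\cdots z_N)^{-1}$ and $a_i=z_i$, $1\leq i\leq N$.
\end{proof}

\section{Runge tubes}\label{tubes}

Forstneri\v c and Wold \cite[Theorem 1.1]{FW} proved that the normal bundle of a Stein manifold embedded in $\C^n$ with positive codimension is biholomorphic to a Runge domain, provided that the image is exhausted by polynomially convex compact sets. Gorai and Paul \cite[Theorem 1.4]{GP} obtained a Runge embedding of $\Omega\times\C$ in $\C^{N+1}$ when $\Omega$ is the complement of a hypersurface in $\C^N$. Neither restriction is needed for the existence of the embedding.

\begin{prop}
Let $M$ be a connected Stein manifold and $\theta\colon M\to\C^n$ an injective holomorphic immersion, where $n\geq2$ and $\dim M<n$. Then the normal bundle $E$ of $\theta$ is biholomorphic to a Runge domain in $\C^n$. In particular, for every pseudoconvex domain $\Omega\subset\C^N$, the product $\Omega\times\C$ is biholomorphic to a Runge domain in $\C^{N+1}$, and some $N+1$ functions generate a dense subalgebra of $\OO(\Omega)$.
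\end{prop}

\begin{proof}
As $M$ is Stein, $E$ can be realized as a holomorphic subbundle of $M\times\C^n$ complementary to $d\theta(TM)$. The map $\Theta(x,v)=\theta(x)+v$ is then univalent on a neighbourhood in $E$ of each compact subset of $M$. Exhaust $E$ by tubes $L_j\subset L_{j+1}^\circ$ of the form \eqref{Lr}, with bases $C_j$.

As in Step 1 of the proof of Theorem \ref{compress}, there is a Runge chart $\Gamma_j$ on $C_j$ which is isotopic to $\Theta$ near $C_j$. By (F1) and Lemma \ref{local}, $F_j=\Gamma_j\circ\lambda_{r_j}$ is a Runge chart on $L_j$ for small $r_j>0$. It is again isotopic to $\Theta$ near $C_j$. Proposition \ref{unique} gives $F_{j+1}\sim_{L_j}F_j$, and Proposition \ref{union} applies. For the last statement take $\theta(z)=(z,0)$.
\end{proof}

\end{document}
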